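\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OR}{\overline{\mathbb{R}}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
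\newcommand{\al}{\mathrm{a}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Open cores of subfields of the real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller asked whether the expansion of the real field by a subfield must either define $\Z$ or define only semialgebraic open sets. We show that the answer is no. For every transcendental $\alpha>1$ there is a countable large subfield whose open core is the real field expanded by $\alpha^{\Z}$. This is a case of a general theorem prescribing the open core, which also gives open cores that are o-minimal but not semialgebraic. In the other direction, we show that every pseudo real closed subfield has semialgebraic open core, with no restriction on its orderings or its Galois group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\OR$ be the ordered field of real numbers and let $E$ be a subfield. This paper is about the open sets definable in the pair $(\OR,E)$. The structure on $\R$ that they generate is the \textbf{open core} of $(\OR,E)$, a notion due to Miller and Speissegger \cite{MS99}. Two kinds of behaviour have been known. If $E$ is a number field, then the pair defines $\Z$ by a theorem of J.~Robinson \cite{Ro59}, and hence it defines every open set. If $E$ is real closed, then every definable open set is semialgebraic by a theorem of van den Dries \cite{vdD98}. Miller \cite{Mi05} asked whether these are the only possibilities. We use the form of the question given by Block Gorman, Hieronymi and Kaplan \cite{BHK}: if $(\OR,E)$ does not define $\Z$, must every open set that it defines be semialgebraic? We extend the partial result of \cite{BHK}, and then we answer the question.

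\subsection*{Pseudo real closed subfields}
A field $E$ of characteristic zero is \textbf{pseudo real closed} (PRC) if it is existentially closed in each regular extension to which all its orderings extend \cite{Pr81}. Theorem C of \cite{BHK} says that PRC subfields of $\R$ with finitely many orderings have semialgebraic open core. Its proof uses Montenegro's density theorem \cite{Mo17} for PRC fields with bounded Galois group. The later open core theorem of Montenegro and Rideau-Kikuchi \cite{MR} also concerns bounded fields. No finiteness hypothesis is needed.

\begin{thmA}[Corollary \ref{cor:A}]
If $E$ is any pseudo real closed subfield of $\R$, then all open sets definable in $(\OR,E)$ are semialgebraic.
\end{thmA}

\noindent This applies, for instance, to the field of all totally real algebraic numbers, which is PRC \cite{Po96} and has infinitely many orderings.

\subsection*{Miller's question}
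A field is \textbf{large} if each absolutely irreducible plane curve over it with a nonsingular rational point has infinitely many rational points \cite{Po96}. PRC fields are large. Theorem A does not extend to large fields, and Miller's dichotomy already fails there.

\begin{thmB}[Corollary \ref{cor:B}]
Let $\alpha>1$ be transcendental. There is a countable large subfield $E$ of $\R$ such that the open core of $(\OR,E)$ is interdefinable with $(\OR,\alpha^{\Z})$. In particular, $(\OR,E)$ does not define $\Z$, and its open core is not o-minimal.
\end{thmB}

\subsection*{Prescribing the open core}
Once the dichotomy fails, one wants to know which open cores occur. Consider the following conditions on an expansion $\calR$ of $\OR$.
\begin{enumerate}
\item[(C1)] Every definable subset of $\R$ has interior or is countable.
\item[(C2)] For every $m$, every $\emptyset$-definable subset of $\R^m$ whose algebraic points are Zariski dense in affine $m$-space has interior.
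\end{enumerate}
The first holds in all o-minimal and all d-minimal expansions. The second is a transcendence condition.

\begin{thmC}[Theorem \ref{thm:C}]
Let $D\subseteq\R^m$ be a closed set such that $(\OR,D)$ satisfies \textup{(C1)} and \textup{(C2)}. There is a countable large subfield $E$ of $\R$ such that the open core of $(\OR,E)$ is interdefinable with $(\OR,D)$.
\end{thmC}

\noindent The first part of the next theorem is a second kind of counterexample to the dichotomy. The second part shows that Theorem C is false without (C2), even if $E$ may be an arbitrary subfield.

\begin{thmD}[Corollary \ref{cor:D} and Proposition \ref{prop:D}]\leavevmode
\begin{enumerate}
\item There is a countable large subfield $E$ of $\R$ such that the open core of $(\OR,E)$ is o-minimal but not semialgebraic.
\item There is a closed set $D$ such that $(\OR,D)$ satisfies \textup{(C1)} but is not interdefinable with the open core of $(\OR,E)$ for any subfield $E$ of $\R$.
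\end{enumerate}
\end{thmD}

\noindent These results do not classify the possible open cores. We do not know whether $(\OR,2^{\Z})$ or $(\OR,\exp)$ occurs, or whether a counterexample to the dichotomy can be algebraic over $\Q$.

\subsection*{Method and earlier work}
Theorems A and C both come from Theorem \ref{thm:core}, which treats fields satisfying the local-global principle of PRC fields except that their points on one variety must stay out of a compact set. The idea of building generic fields by restricting the points on a curve of genus at least two, with bounded degrees of maps to the curve making this first order, is due to Johnson and Ye \cite{JY}. They forbid all points, while we forbid those in a prescribed real region.

The overall shape of our back-and-forth argument follows \cite{vdD98} and \cite{BHK}, with the pregeometry that Fornasiero \cite{Fo11} uses for dense pairs of d-minimal structures. The passage from types to open sets follows Boxall and Hieronymi \cite{BH12}. The twisted Galois action in Proposition \ref{prop:key} comes from the embedding lemma of Jarden and Kiehne \cite{JK75}; see \cite{Ja88} for PRC fields. We use it to extend maps that commute with every element of the absolute Galois group. In this way we never need to describe that group.

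\subsection*{Notation and conventions}
Definable means definable with parameters. A set is \textbf{$\Q$-semialgebraic} if it is $\emptyset$-definable in $\OR$, and \textbf{thin} if it has empty interior. We write $\overline{Y}$ and $\inte Y$ for closure and interior, and $AB$ for the union of parameter sets $A$ and $B$. Fields have characteristic zero, and $F^{\al}$ is the algebraic closure of $F$. A \textbf{curve over $F$} is an absolutely irreducible affine plane curve defined over $F$.

\section{Setup}\label{s:setup}

Until the end of Section \ref{s:core}, $\calR$ is an expansion of $\OR$ in a countable language $\calL$ that satisfies (C1) and (C2). The structure $\OR$ itself is an example. Fix a nonprincipal ultrafilter on $\N$. Let $R$ be the ultrapower of $\calR$, and for $Y\subseteq\R^m$ let $Y^*\subseteq R^m$ be the ultrapower of $Y$. Given a subfield $E$ of $\R$, we put $K:=E^*$. The pair $(R,K)$ is an $\aleph_1$-saturated elementary extension of $(\calR,E)$. Unless the pair is mentioned, definability refers to $\calL$. Algebraic closures of subfields of $R$ are taken in $R(\sqrt{-1})$.

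\subsection{Free and small subfields}
For $A\subseteq R$, let $\cl(A)$ be the union of the thin $A$-definable subsets of $R$. It contains every real algebraic element over $\Q(A)$. By (C1), $\cl(A)\cap\R$ is countable whenever $A\subseteq\R$ is countable.

\begin{lem}\label{lem:cl}
The operator $\cl$ is a pregeometry. Let $A\subseteq R$ be countable and $\vec a\in R^m$.
\begin{enumerate}
\item If $\vec a$ is $\cl$-dependent over $A$, then it lies in a thin $A$-definable set.
\item If $\vec a$ is $\cl$-independent over $A$, then it is an interior point of every $A$-definable set containing it.
\end{enumerate}
\end{lem}

\begin{proof}
In $\calR$, a definable subset of the line is thin exactly when it is countable. This gives the following statements, which transfer to $R$. A finite union of thin definable subsets of the line is thin, and so is the union of a definable family of them over a thin index set in the line. The boundary of a definable subset $Y$ of the line is thin, since an interval inside it would be the union of two thin definable sets. Finally, if all vertical fibers of a definable subset of the plane are thin, then the set of $y$ whose horizontal fiber has interior is thin. Otherwise one rational number would lie in uncountably many horizontal fibers. The statement on families gives transitivity of $\cl$, and the last statement gives exchange.

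For (1), use a set all of whose fibers in one coordinate direction are thin. We prove (2) by induction on $m$. Write $\vec a=(\vec a',a_m)$ and let $Y\ni\vec a$ be $A$-definable. Since $a_m$ is not on the boundary of $Y_{\vec a'}$, there are $u<a_m<v$ with $(u,v)\subseteq Y_{\vec a'}$. By saturation we may take $u,v$ to be $\cl$-independent over $A\vec a$. Then $\vec a'$ is $\cl$-independent over $Auv$, so it is an interior point of $\{\vec x:(u,v)\subseteq Y_{\vec x}\}$.
\end{proof}

\noindent A subfield of $R$ is \textbf{free} if each of its tuples that is algebraically independent over $\Q$ is $\cl$-independent. A finitely generated subfield is free if and only if its $\cl$-rank equals its transcendence degree. When $\calR=\OR$, every subfield is free.

\begin{lem}\label{lem:free}
If $E\subseteq\R$ is free, then so is $K$.
\end{lem}

\begin{proof}
Let $Y\subseteq\R^m$ be thin and $\emptyset$-definable. By (C2), some nonzero $q\in\Q[\vec x]$ vanishes at all algebraic points of $Y$. Let $\vec a\in Y\cap E^m$. Write $\vec a=s(\vec t)$, where $\vec t$ is a transcendence basis of $\Q(\vec a)$ and $s$ is $\Q$-semialgebraic and continuous near $\vec t$. By freeness and Lemma \ref{lem:cl}(2), $s$ maps a neighborhood of $\vec t$ into $Y$. So $q\circ s$ vanishes at the rational points of this neighborhood, and $q(\vec a)=0$ by continuity. Thus $q$ vanishes on $Y\cap E^m$, and hence on $Y^*\cap K^m$. Now apply Lemma \ref{lem:cl}(1).
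\end{proof}

\noindent Call $E$ \textbf{small} if $\bigcup_{\vec e\in E^k}Y_{\vec e}$ is thin for every definable family $(Y_{\vec e})_{\vec e\in\R^k}$ of thin subsets of $\R$. Countable subfields are small by (C1).

\begin{lem}\label{lem:small}
Suppose that $E$ is small and $P\subseteq R$ is countable. Then $R\setminus\cl(PK)$ is dense in $R$. Moreover, each $\calL(P)$-type of an element outside $\cl(P)$ is realized outside $\cl(PK)$.
\end{lem}

\begin{proof}
The condition $x\notin\cl(PK)$ is a countable partial type in the pair. By smallness, each finite part of it is satisfied in every interval. Each formula in the type of an element outside $\cl(P)$ defines a set with interior. Both claims follow by saturation.
\end{proof}

\subsection{A variety with few curves}
Let $C$ be the curve $v^2=3(u^6+1)$. Its smooth projective model has genus two, and we let $\Gamma$ be the finite automorphism group of this model over $\Q^{\al}$. We have $C(\Q_3)=\emptyset$, because $3(u^6+1)$ has odd valuation for all $u\in\Q_3$.

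Fix $n\geq1$ and an irreducible polynomial of degree $n$ over $\Q$ that splits over both $\R$ and $\Q_3$. To find one, use weak approximation to take a monic polynomial close to $\prod_{j=1}^n(T-j)$ over $\R$ and $\Q_3$, and close to $T^n-2$ over $\Q_2$. Let $\theta=\theta_1,\dots,\theta_n\in\R$ be its roots. For $x=(u_0,\dots,u_{n-1},v_0,\dots,v_{n-1})$ set
\[
\pi_j(x):=\Big(\sum_l u_l\theta_j^l,\ \sum_l v_l\theta_j^l\Big),\qquad X:=\{x:\pi_j(x)\in C\text{ for }j=1,\dots,n\}.
\]
The affine variety $X$ is the Weil restriction of $C$ from $\Q(\theta)$ to $\Q$. It is defined over $\Q$, and $(\pi_1,\dots,\pi_n)$ is an isomorphism $X\to C^n$ over $\Q(\theta_1,\dots,\theta_n)\subseteq\R$. Since $\Q(\theta)$ embeds in $\Q_3$, we have $X(\Q)=\emptyset$.

If $\theta$ has degree $n$ over a field $F'$ and $x\in X(F')$, then the points $\pi_j(x)$ are conjugate over $F'$. Consequently, if $F'/F$ is regular and some $\pi_j(x)$ is algebraic over $F$, then $x\in X(F)$.

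We use the theorem of de Franchis \cite{dF}: there are only finitely many nonconstant morphisms from a given smooth projective curve to a given one of genus at least two.

\begin{lem}\label{lem:rigid}
Let $k\subseteq k'$ be algebraically closed and let $W$ be a curve over $k$. Then $C(k'(W))=C(k')\cup C(k(W))$. If $W=C$, then the nonconstant points in this set are the elements of $\Gamma$.
\end{lem}

\begin{proof}
There are finitely many nonconstant rational maps $W\dashrightarrow C$ over $k'$. Each has finite orbit under $\operatorname{Aut}(k'/k)$ and so is defined over $k$. When $W=C$, these maps have degree one by the Riemann--Hurwitz formula.
\end{proof}

\begin{lem}\label{lem:bound}
For each $d$ there is $e$ with the following property. Suppose that $\theta$ has degree $n$ over $F$ and that $V$ is a curve of degree $d$ over $F$. Then there are finitely many nonconstant rational maps $V\dashrightarrow X$ over $F$. Each coordinate of such a map is a quotient of two polynomials over $F$ of degree at most $e$.
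\end{lem}

\begin{proof}
A nonconstant map $\phi$ is determined by $\pi_1\phi$, which is nonconstant by the conjugacy remark above. This gives finiteness. By Riemann--Hurwitz, each $\pi_j\phi$ has degree at most $d^2$. So each coordinate $w\in F(V)$ of $\phi$ has degree at most $6nd^2$.

For $e\geq d$, the polynomials of degree at most $e$ span a subspace $W_e$ of $F(V)$ of dimension at least $de-d^2$. Let $H$ be the divisor of degree $d$ cut out by the line at infinity on the smooth projective model of $V$. If $w\ne0$, then $W_e$ and $wW_e$ both lie in the Riemann--Roch space of $eH+(w)_\infty$, whose dimension is at most $de+6nd^2+1$. Thus $W_e\cap wW_e\neq0$ as soon as $de>(6n+2)d^2+1$.
\end{proof}

\subsection{Fields that are PRC away from a compact set}
Fix a compact set $Z\subseteq X(\R)$. A curve $V$ over $E$ is \textbf{totally real} if it has a nonsingular point in each real closure of $E$. By the Artin--Lang theorem, this means that all orderings of $E$ extend to $E(V)$.

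\begin{defn}\label{def:away}
Let $E$ be a subfield of $\R$.
\begin{enumerate}
\item $E$ \textbf{avoids $Z$} if $\theta$ has degree $n$ over $E$ and $X(E)\cap Z=\emptyset$.
\item Let $V$ be a curve over $E$. A nonsingular point $p\in V(\R)$ is \textbf{unobstructed over $E$} if no rational map $\phi:V\dashrightarrow X$ over $E$ is regular at $p$ with $\phi(p)\in Z$.
\item $E$ is \textbf{PRC away from $Z$} if it avoids $Z$ and, for each totally real curve $V$ over $E$, all unobstructed points of $V(\R)$ lie in the closure of $V(E)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:open}
If $E$ avoids $Z$ and $V$ is a curve over $E$, then the points that are unobstructed over $E$ form an open subset of $V(\R)$.
\end{lem}

\begin{proof}
Constant maps take values in $X(E)$, so they obstruct nothing. Each of the finitely many nonconstant maps is continuous from the nonsingular points of $V(\R)$ to $X(\R)\cup\{\infty\}$, and $Z$ is compact.
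\end{proof}

\begin{lem}\label{lem:ec}
Suppose that $E$ is PRC away from $Z$. Let $p\in R^2$ be such that $K(p)/K$ is regular of transcendence degree one, all orderings of $K$ extend to $K(p)$, and $X(K(p))\cap Z^*=\emptyset$. Let $V$ be the locus of $p$ over $K$. Then $p$ is in the closure of $V(K)$ in $R^2$.
\end{lem}

\begin{proof}
Represent $p$ by $(p_i)_{i\in\N}$ and $V$ by $(V_i)_{i\in\N}$. For almost all $i$, $V_i$ is a curve over $E$ of the same degree as $V$, and $p_i$ is a nonsingular point of $V_i(\R)$.

Almost all $V_i$ are totally real. Otherwise an ultraproduct of real closures of $E$ gives a real closed extension of $K$ in which $V$ has no nonsingular point. The ordering that it induces on $K$ would not extend to $K(p)$.

Almost all $p_i$ are unobstructed. Otherwise choose obstructing maps $\phi_i$. By Lemma \ref{lem:bound}, their coordinates are quotients of polynomials of bounded degree, with denominators not vanishing identically on $V_i$. In the ultraproduct these denominators do not vanish identically on $V$, so they do not vanish at $p$. Hence $(\phi_i(p_i))_i$ represents a point of $Z^*$ with coordinates in $K(p)$, a contradiction.

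Thus $p_i\in\overline{V_i(E)}$ for almost all $i$, and the lemma follows by \L o\'s's theorem.
\end{proof}

\section{The back-and-forth system}\label{s:bnf}

In this section and the next, $Z$ is $\emptyset$-definable in $\calR$, and $E$ is free, small and PRC away from $Z$. Let $G:=\Gal(K^{\al}/K)$.

A countable set $P\subseteq R$ is \textbf{good} if $A:=P\cap K$ is a relatively algebraically closed subfield of $K$, and each tuple from $K$ that is algebraically independent over $A$ is $\cl$-independent over $P$. In that case $\cl(P)\cap K=A$.

\begin{lem}\label{lem:good}
Every finite tuple $\vec c$ from $R$ is contained in a good set.
\end{lem}

\begin{proof}
Choose a finite $A_0\subseteq K$, containing the entries of $\vec c$ that lie in $K$, such that $\vec c$ has the same $\cl$-rank over $A_0$ as over $K$. Let $A:=\Q(A_0)^{\al}\cap K$. A tuple from $K$ that is algebraically independent over $A$ is $\cl$-independent over $A$ by Lemma \ref{lem:free}. By additivity of rank, it remains so over $A\vec c$. So $A\vec c$ is good.
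\end{proof}

\noindent Let $\iota:P\to P'$ be an $\calL$-elementary bijection between good sets that maps $A=P\cap K$ onto $A'=P'\cap K$. It extends uniquely to an elementary map between the definable closures, and these contain the real closures of $A$ and $A'$. Fixing $\sqrt{-1}$, we obtain a field isomorphism $\iota^{\al}:A^{\al}\to(A')^{\al}$. Both fields are stable under $G$.

\begin{defn}
Let $\calI$ be the set of all such maps $\iota$ for which $\iota^{\al}(\sigma z)=\sigma\iota^{\al}(z)$ holds for all $\sigma\in G$ and $z\in A^{\al}$.
\end{defn}

\noindent The set $\calI$ contains the identity map of each good set and is closed under inverses.

\begin{prop}\label{prop:key}
Each $\iota:P\to P'$ in $\calI$ extends to a map in $\calI$ whose domain contains a given $c\in K$.
\end{prop}

\begin{proof}
We may assume that $c\notin A$, so $c\notin\cl(P)$. Put $q:=\iota\tp_{\calL}(c|P)$. By Lemma \ref{lem:small}, $q$ has a realization $\tau\notin\cl(P'K)$. Let $S:=A'(\tau)^{\al}$. Extending $\iota$ by $c\mapsto\tau$, then to real closures, and then fixing $\sqrt{-1}$, gives an isomorphism $\Psi:A(c)^{\al}\to S$. It extends $\iota^{\al}$ and is $\calL$-elementary on $A(c)^{\al}\cap R$.

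\medskip\noindent\textbf{Step 1: a twisted extension of $K$.}
Since $\tau$ is transcendental over $K$, the fields $S$ and $K^{\al}$ are linearly disjoint over $(A')^{\al}$. For $\sigma\in G$, the automorphism $\Psi\sigma\Psi^{-1}$ of $S$ agrees with $\sigma$ on $(A')^{\al}$, because $\iota\in\calI$. The two therefore have a unique common extension $\tilde\sigma$ to the compositum $SK^{\al}$. This defines an action of $G$. Let $M$ be its fixed field.

We have $\tau\in M$ and $M\cap K^{\al}=K$, so $M/K$ is regular of transcendence degree one. If $\sigma$ is complex conjugation, then so is $\tilde\sigma$. Hence $M\subseteq R$.

\medskip\noindent\textbf{Step 2: all orderings of $K$ extend to $M$.}
Given an ordering, let $\sigma\in G$ be an involution whose fixed field is a real closure for it. Then $\tilde\sigma$ sends $\sqrt{-1}$ to $-\sqrt{-1}$. Its fixed fields $k_0,k_1,k_2$ in $(A')^{\al},S,K^{\al}$, respectively, are thus real closed. The fields $k_1$ and $k_2$ are linearly disjoint over $k_0$, so $k_1k_2$ is formally real. Since $SK^{\al}=k_1k_2(\sqrt{-1})$, the fixed field of $\tilde\sigma$ is $k_1k_2$. It contains $M$, and any ordering of it extends the given one.

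\medskip\noindent\textbf{Step 3: $X(M)\cap Z^*=\emptyset$.}
Let $x\in X(M)$. By Lemma \ref{lem:rigid}, applied to the finitely generated subextensions of $S/(A')^{\al}$, the point $\pi_1(x)$ lies in $C(K^{\al})$ or in $C(S)$. As $\theta$ has degree $n$ over $K$, the maps $\tilde\sigma$ permute the points $\pi_j(x)$ transitively. They also preserve $K^{\al}$ and $S$. So $x\in X(K^{\al})$ or $x\in X(S)$.

In the first case $x\in X(K)$, which is disjoint from $Z^*$. In the second case $x=\Psi(y)$ for some $y\in X(A(c)^{\al})$ fixed by $G$. Then $y\in X(K)$, so $y\notin Z^*$. Since $Z$ is $\emptyset$-definable and $\Psi$ is elementary on real points, $x\notin Z^*$.

\medskip\noindent\textbf{Step 4: the type to be realized.}
For each $z\in A(c)^{\al}$, fix a function $f_z:R\to R(\sqrt{-1})$, semialgebraic over $A$, with $f_z(c)=z$. Let $g_z$ be obtained by applying $\iota$ to its parameters, so that $g_z(\tau)=\Psi(z)$. Let $N_z$ be the finite Galois extension of $K$ generated by the orbit of $z$, and fix a basis $w_1,\dots,w_r$ of $N_z$ over $K$. Consider the system
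\begin{equation}\label{eq:twist}
g_{\sigma z}(x)=\sum_{l=1}^r y_l\,\sigma(w_l)\qquad(\sigma\in G).
\end{equation}
It has only finitely many distinct equations. So there is a formula $\xi_z(x)$ of the pair, with parameters from $R$, saying that $x\in K$ and that \eqref{eq:twist} holds for some $y_1,\dots,y_r\in K$.

Suppose that $c'$ realizes $q$ and all the $\xi_z$. Define $\Psi':A(c)^{\al}\to A'(c')^{\al}$ in the same way as $\Psi$, so that $\Psi'(z)=g_z(c')$. By \eqref{eq:twist}, $\Psi'$ commutes with $G$. It therefore maps $A_1:=A(c)^{\al}\cap K$ onto $A_1':=A'(c')^{\al}\cap K$. The set $PA_1$ is good. Indeed, if a tuple $\vec e$ from $K$ is algebraically independent over $A_1$, then $(c,\vec e)$ is $\cl$-independent over $P$, and $A_1\subseteq\cl(Pc)$. Likewise $P'A_1'$ is good. Hence $\iota\cup\Psi'|_{A_1}$ is the required extension.

\medskip\noindent\textbf{Step 5: realizing the type.}
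There are countably many conditions on $c'$. By saturation, it is enough to satisfy one formula $\chi\in q$ together with finitely many $\xi_z$.

For each of these $z$, let $M_z$ be the subfield of $SK^{\al}$ fixed by $\tilde\sigma$ for all $\sigma\in\Gal(K^{\al}/N_z)$. It contains $\Psi(z)$ and $N_z$. The group $\Gal(N_z/K)$ acts faithfully on $M_z$ with fixed field $M$. Since $M/K$ is regular, $w_1,\dots,w_r$ is a basis of $M_z$ over $M$. Write $\Psi(z)=\sum_l m_lw_l$ with $m_l\in M$. Applying each $\tilde\sigma$ shows that \eqref{eq:twist} holds with $x=\tau$ and $y_l=m_l$.

Choose $\eta\in M$ such that $K(\tau,\eta)$ contains the elements $m_l$ for all our $z$. Put $p:=(\tau,\eta)$, let $V$ be the locus of $p$ over $K$, and write $m_l=\rho_l(p)$ with $\rho_l$ a rational function over $K$. Consider the set of $(x,y)\in V(R)$ at which, for each of our $z$, the $\rho_l$ are defined and \eqref{eq:twist} holds with $y_l=\rho_l(x,y)$. This set contains $p$ and is semialgebraic over $K^{\al}\cap R$. Its boundary in $V(R)$ is finite, hence algebraic over $K$. So the set is a neighborhood of $p$ in $V(R)$. Also, $\tau$ is an interior point of $\chi(R)$ by Lemma \ref{lem:cl}.

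By Steps 1--3 and Lemma \ref{lem:ec}, $V(K)$ has points arbitrarily close to $p$. The first coordinate of a sufficiently close one satisfies $\chi$ and the chosen $\xi_z$.
\end{proof}

\begin{thm}\label{thm:bnf}
Every map in $\calI$ is elementary in the pair $(R,K)$.
\end{thm}

\begin{proof}
The maps in $\calI$ preserve $\calL$-formulas and membership in $K$. So it suffices to extend a given $\iota:P\to P'$ in $\calI$ to a given $b\in R$.

Suppose that $b\notin\cl(PK)$. By Lemma \ref{lem:small}, some $b'\notin\cl(P'K)$ realizes $\iota\tp_{\calL}(b|P)$. The sets $Pb$ and $P'b'$ are good by exchange, and their intersections with $K$ are unchanged. So $\iota\cup\{(b,b')\}\in\calI$.

Suppose that $b\in\cl(PK)$. After finitely many applications of Proposition \ref{prop:key}, we may assume that $b\in\cl(P)$. If $b\notin P$, let $b'$ be any realization of $\iota\tp_{\calL}(b|P)$. Then $b'\in\cl(P')\setminus P'$, and neither $b$ nor $b'$ lies in $K$. Again $Pb$ and $P'b'$ are good, and $\iota\cup\{(b,b')\}\in\calI$.
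\end{proof}

\section{Open core}\label{s:core}

\begin{thm}\label{thm:core}
Let $\calR$ be an expansion of $\OR$ in a countable language that satisfies \textup{(C1)} and \textup{(C2)}, and let $Z\subseteq X(\R)$ be compact and $\emptyset$-definable. If $E$ is free, small and PRC away from $Z$, then every open set definable in $(\calR,E)$ is definable in $\calR$.
\end{thm}

\begin{proof}
Let $U\subseteq\R^m$ be open and definable in the pair. We first show that $\overline U$ is definable in $\calR$. Let $P$ be a good set containing the parameters of $U$, and let $\Delta\subseteq R^m$ be the set of tuples that are $\cl$-independent over $PK$. This set is type-definable over $P$ in the pair, and it is dense by Lemma \ref{lem:small}.

If $\vec b,\vec b'\in\Delta$ have the same $\calL(P)$-type, then the map $P\vec b\to P\vec b'$ that fixes $P$ and sends $\vec b$ to $\vec b'$ is in $\calI$. By Theorem \ref{thm:bnf}, no $\calL(P)$-type is realized in both $\Delta\cap U^*$ and $\Delta\setminus U^*$. Saturation gives an $\calL(P)$-definable $Y\subseteq R^m$ with $U^*\cap\Delta=Y\cap\Delta$. By Lemma \ref{lem:cl}, $Y\cap\Delta\subseteq\inte Y$. Therefore
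\[
\overline{U^*}=\overline{U^*\cap\Delta}=\overline{(\inte Y)\cap\Delta}=\overline{\inte Y}.
\]
So $\overline{U^*}$ is defined by an instance of an $\calL$-formula. By elementarity, $\overline U$ is defined by an instance of the same formula with real parameters.

If $U\neq\R^m$, apply this to the open set $U':=\{(x,t):0<t<\dist(x,\R^m\setminus U)\}$. A point $x$ is in $U$ if and only if $(x,t)\in\overline{U'}$ for some $t>0$. Hence $U$ is definable in $\calR$.
\end{proof}

\section{Pseudo real closed subfields}

In this section $\calR=\OR$, $n=1$ and $Z=\emptyset$. The next lemma is a case of Prestel's approximation theorem \cite{Pr81}. We include a short proof.

\begin{lem}\label{lem:prc}
Every PRC subfield $E$ of $\R$ is PRC away from $\emptyset$.
\end{lem}

\begin{proof}
Let $V$ be a totally real curve over $E$, and let $p\in V(\R)$ be nonsingular. Take $h\in\Q[x,y]$ with $h(p)>0$ such that $\{h\geq0\}$ is an arbitrarily small disc. By quantifier elimination, there are $s_1,\dots,s_k\in E$, positive in $\R$, with the following property: for every ordering of $E$ that makes all $s_j$ positive, $V$ has a nonsingular point with $h>0$ in the real closure. Such an ordering extends to $E(V)$ with $h>0$.

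Let $M$ be the function field over $E(V)$ of the smooth, absolutely irreducible quadric
\[
y_1^2+y_2^2+s_1z_1^2+\dots+s_kz_k^2=h.
\]
The extension $M/E$ is regular. Each ordering of $E$ extends to an ordering of $E(V)$ in which $h>0$ or some $s_j<0$. In both cases the quadric has a point in the real closure of $E(V)$, so the ordering extends to $M$. Hence $E$ is existentially closed in $M$. This gives a point of $V(E)$ at which $h\geq0$.
\end{proof}

\begin{lem}\label{lem:proper}
Every proper subfield $E$ of $\R$ is small with respect to $\OR$.
\end{lem}

\begin{proof}
Suppose that a family defined over $\vec c$ witnesses that $E$ is not small. Then the elements of some interval have bounded degree over $E(\vec c)$. After rational translations, so do all real numbers. Thus $\R$ is finite over $E(\vec c)$, and hence over a purely transcendental extension $E(\vec t)$. The Artin--Schreier theorem gives $E(\vec t)=\R$. The tuple $\vec t$ must be empty, since neither $t_1$ nor $-t_1$ would be a square. So $E=\R$.
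\end{proof}

\noindent Theorem \ref{thm:core} and these two lemmas give Theorem A, the case $E=\R$ being trivial.

\begin{cor}\label{cor:A}
If $E\subseteq\R$ is PRC, then all open sets definable in $(\OR,E)$ are semialgebraic.
\end{cor}

\section{Subfields with a prescribed open core}

Let $n$ again be arbitrary. Choose $n$ points of $C(\R)$ with $v>0$ that lie in distinct $\Gamma$-orbits and have trivial stabilizers. Around them choose arcs
\[
J_j=\{(u,v)\in C(\R):u\in I_j,\ v>0\},
\]
where the $I_j$ are open intervals with rational endpoints. Take them so short that
\begin{equation}\label{eq:arcs}
\gamma(J_l)\cap J_j=\emptyset\quad\text{for all }\gamma\in\Gamma,\text{ unless }\gamma=1\text{ and }l=j.
\end{equation}
Let $B:=\{x\in X(\R):\pi_j(x)\in J_j\text{ for all }j\}$. This set is open in $X(\R)$, and there is a $\Q$-semialgebraic homeomorphism $\R^n\to B$.

\begin{prop}\label{prop:build}
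Let $\calR$ be as in Section \ref{s:setup}, and let $Z\subseteq B$ be compact. There is a countable, free, large subfield $E$ of $\R$ that is PRC away from $Z$ and such that $X(E)\cap B$ is a dense subset of $B\setminus Z$.
\end{prop}

\begin{proof}
Call a subfield $F$ of $\R$ \emph{admissible} if it is finitely generated, regular over $\Q$, free, and avoids $Z$. The field $\Q$ is admissible because $X(\Q)=\emptyset$. An admissible field $F$ can be extended in two ways.

\medskip\noindent\textbf{Adding a point of a curve.}
Let $V$ be a curve over $F$, and suppose that an open disc $O\subseteq\R^2$ contains a point of $V(\R)$ that is unobstructed over $F$. By Lemma \ref{lem:open}, $O$ contains an arc of such points. Choose one, $p$, with a coordinate outside $\cl(F)$. Then $F(p)\cong F(V)$ is regular over $F$ and free. Each point of $X(F(p))$ is $\phi(p)$ for a rational map $\phi$ over $F$ that is regular at $p$. Hence $F(p)$ is admissible.

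\medskip\noindent\textbf{Adding a point of $X$.}
Let $O\subseteq B\setminus Z$ be open and nonempty. Choose $q\in O$ such that the $u$-coordinates of $\pi_1(q),\dots,\pi_n(q)$ are $\cl$-independent over $F$. Then $q$ is a generic point of $X$ over $F$, so $F(q)$ is regular over $F$ and free. Applying Lemma \ref{lem:rigid} $n$ times shows that each point of $C$ over $F^{\al}(q)$ lies in $C(F^{\al})$ or equals $\gamma(\pi_l(q))$ for some $\gamma\in\Gamma$ and some $l$.

Let $x\in X(F(q))\setminus X(F)$. No $\pi_j(x)$ is algebraic over $F$, so each is of the second kind. If $x\in B$, then \eqref{eq:arcs} forces $\pi_j(x)=\pi_j(q)$ for all $j$, that is, $x=q$. So $x\notin Z$, and $F(q)$ is admissible.

\medskip\noindent Now build a chain $\Q=F_0\subseteq F_1\subseteq\cdots$ of admissible fields. Each pair $(V,O)$, with $V$ a curve over some $F_s$ and $O$ a rational disc, is considered at some later stage, and the first extension is made if it applies then. Each member of a countable base of $B\setminus Z$ receives a point by the second extension.

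The union $E$ is countable and free, it avoids $Z$, and $X(E)\cap B$ is dense in $B\setminus Z$. A point of a curve $V$ that is unobstructed over $E$ is also unobstructed over each $F_s$ over which $V$ is defined. It therefore lies in the closure of $V(E)$, and so $E$ is PRC away from $Z$.

Finally, a nonsingular point of $V(E)$ is unobstructed, because $E$ avoids $Z$. By Lemma \ref{lem:open}, an arc around it lies in the closure of $V(E)$. Hence $E$ is large.
\end{proof}

\begin{thm}\label{thm:C}
Let $D\subseteq\R^m$ be closed, and suppose that $\calR=(\OR,D)$ satisfies \textup{(C1)} and \textup{(C2)}. Then $\calR$ is interdefinable with the open core of $(\OR,E)$ for some countable large subfield $E$ of $\R$.
\end{thm}

\begin{proof}
We may assume that $D\neq\emptyset$. Let $D'$ be the closure of the image of $D$ under a $\Q$-semialgebraic homeomorphism $\R^m\to(-1,1)^m$. Put $n:=m+1$ and
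\[
Z_0:=\{(x,t)\in\R^n:\dist(x,D')\leq t\leq1\}.
\]
This set is compact. It is a union of solid cones, so it is the closure of its interior. Since $D'=\{x:(x,0)\in Z_0\}$, the sets $D$ and $Z_0$ are interdefinable over $\OR$ without parameters.

Let $Z$ be the image of $Z_0$ under a $\Q$-semialgebraic homeomorphism $\R^n\to B$, and take $E$ from Proposition \ref{prop:build}. Then $B\setminus\overline{X(E)}$ is the interior of $Z$ in $B$, and its closure is $Z$. So $(\OR,E)$ defines $D$. As $D$ is closed, the open core defines $\calR$. Conversely, every open set definable in $(\OR,E)$ is definable in $\calR$ by Theorem \ref{thm:core}.
\end{proof}

\section{Examples and a non-example}

\subsection{Discrete cyclic groups}
Let $\alpha>1$, and let $\calS$ be a polynomially bounded o-minimal expansion of $(\OR,\alpha)$ with field of exponents $\Q$. Give $\calS$ a symbol for each $\emptyset$-definable function. Let $\lambda(t)$ be the largest element of $\alpha^{\Z}$ that is at most $t$ if $t>0$, and let $\lambda(t):=0$ otherwise. The following is due to van den Dries \cite{vdD85} for the real field and $\alpha=2$, and to Miller \cite[Section 8.6]{Mi05} in general.

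\begin{fact}\label{fact:qe}
The structure $\big(\calS,\lambda,(\alpha^{N\Z})_{N\geq1}\big)$ has quantifier elimination.
\end{fact}

\noindent We need two known consequences; compare \cite[Section 4.1]{Ty13}.

\begin{lem}\label{lem:cyclic}
The following hold in $(\calS,\alpha^{\Z})$.
\begin{enumerate}
\item Each $\emptyset$-definable set has the form $\bigcup_{\vec d\in(\alpha^{\Z})^k}W_{\vec d}$, where $W$ is $\emptyset$-definable in $\calS$. In particular, \textup{(C1)} holds.
\item For each definable family $(Y_{\vec b})$ of subsets of $\R$ there is $N\geq1$ such that, for every $\vec b$ and all sufficiently large $k$, we have $\alpha^k\in Y_{\vec b}$ if and only if $\alpha^{k+N}\in Y_{\vec b}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Start with a quantifier-free definition. For $t>0$, the value $\lambda(t)$ is the unique $d\in\alpha^{\Z}$ with $d\leq t<\alpha d$. Moreover, $t\in\alpha^{N\Z}$ if and only if $t=d^N$ for some $d\in\alpha^{\Z}$, and $t\notin\alpha^{N\Z}$ if and only if $d^N<t<\alpha^Nd^N$ for some $d\in\alpha^{\Z}$. So $\lambda$ and the predicates can be removed using existential quantifiers over $\alpha^{\Z}$.

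(2) We claim that for each term $t(x,\vec y)$ there are $N$ and an $\calS$-definable function $h(x,\vec z)$ with this property: for every $\vec b$ and every residue $r$ modulo $N$, there is $\vec z$ such that $t(\alpha^k,\vec b)=h(\alpha^k,\vec z)$ for all large $k\equiv r$. In the induction on terms, only the passage from $t$ to $\lambda(t)$ needs an argument.

By \cite[Section 5]{Mi94}, each $h(\cdot,\vec z)$ is eventually zero or asymptotic to $cx^q$ with $c\ne0$, where $q$ belongs to a finite subset of $\Q$ that does not depend on $\vec z$. Replace $N$ by a multiple so that all the numbers $Nq$ are integers. The function $h(x,\vec z)/x^q$ is eventually monotone. Hence, for large $k$ in a residue class, $\lambda(t(\alpha^k,\vec b))$ is a constant multiple of $(\alpha^k)^q$. This proves the claim.

It follows that the sign of a term is eventually constant on residue classes modulo a fixed integer. The formula $t\in\alpha^{N'\Z}$ says that $t=\lambda(t)$ and $\lambda(t)\in\alpha^{N'\Z}$. By the form of $\lambda(t)$ just obtained, its truth value is eventually periodic, with a period independent of $\vec b$. Now apply Fact \ref{fact:qe}.
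\end{proof}

\begin{cor}\label{cor:B}
If $\alpha>1$ is transcendental, then $(\OR,\alpha^{\Z})$ is interdefinable with the open core of $(\OR,E)$ for some countable large subfield $E$. The pair $(\OR,E)$ does not define $\Z$.
\end{cor}

\begin{proof}
We apply Theorem \ref{thm:C} to $D=\alpha^{\Z}\cup\{0\}$. It remains to check (C2). Let $Y=\bigcup_{\vec d}W_{\vec d}$ be a thin set written as in Lemma \ref{lem:cyclic}(1), with $\calS=(\OR,\alpha)$. The set $W$ is given by sign conditions on finitely many polynomials
\[
Q(\vec x,\vec y)=\sum_{\mu,\nu}q_{\mu,\nu}(\vec x)\,\alpha^\mu\vec y^{\,\nu},\qquad q_{\mu,\nu}\in\Z[\vec x].
\]
Let $\vec a\in W_{\vec d}$ be an algebraic point. Since $W_{\vec d}$ is thin, one of these polynomials satisfies $Q(\vec a,\vec d)=0$ and $Q(\cdot,\vec d)\neq0$. Collecting powers of $\alpha$ gives $Q(\vec x,\vec d)=\sum_{e\in\Z}q_e(\vec x)\alpha^e$, where each $q_e$ is a subsum of the $q_{\mu,\nu}$. Some $q_e$ is nonzero, and all $q_e$ vanish at $\vec a$ because $\alpha$ is transcendental. There are only finitely many nonzero subsums, and their product vanishes at every algebraic point of $Y$. This proves (C2).

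If $(\OR,E)$ defined the closed set $\Z$, then its open core would define $\R\setminus\Q$, contrary to (C1).
\end{proof}

\subsection{A generic analytic function}
For $k,r\geq0$, let $O_k$ be the set of $k$-tuples of distinct elements of $(-2,2)$. For an analytic function $f$ on $(-2,2)$, define
\[
J_{k,r}f:O_k\to\R^{k(r+2)},\qquad \vec x\mapsto\big(x_i,f(x_i),\dots,f^{(r)}(x_i)\big)_{i\leq k}.
\]
Genericity conditions on these maps were used by Le Gal \cite{LG10} to construct o-minimal structures.

\begin{lem}\label{lem:jet}
There is an analytic $f:(-2,2)\to\R$ such that each $J_{k,r}f$ is transverse to every smooth $\Q$-semialgebraic submanifold of $\R^{k(r+2)}$.
\end{lem}

\begin{proof}
Work in the real Banach space of bounded holomorphic functions on $|z|<2$ that are real on $(-2,2)$. Fix $k$, $r$, a submanifold $W$, and compact subsets of $O_k$ and of $W$. Transversality at the points of the first compact set that map into the second is an open condition on $f$. It is also dense. Indeed, as $Q$ ranges over the polynomials of degree less than $k(r+1)$, the map $(\vec x,Q)\mapsto J_{k,r}(f+Q)(\vec x)$ is a submersion by Hermite interpolation. By parametric transversality, $J_{k,r}(f+Q)$ is then transverse to $W$ for almost all $Q$. Countably many such conditions suffice, so the Baire category theorem applies.
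\end{proof}

\noindent We use Gabrielov's theorem \cite{Ga96} in the following form. If $f$ is analytic near $[0,1]$, then the expansion of $\OR$ by the restrictions to $[0,1]$ of $f$ and all its derivatives is o-minimal and model complete.

\begin{cor}\label{cor:D}
There is a countable large subfield $E$ such that the open core of $(\OR,E)$ is o-minimal but not semialgebraic.
\end{cor}

\begin{proof}
Take $f$ from Lemma \ref{lem:jet}, and let $D$ be the graph of $f|_{[0,1]}$. The numbers $f^{(j)}(0)$ are algebraically independent. Otherwise some $J_{1,r}f(0)$ would lie in a $\Q$-semialgebraic manifold of codimension at least two, contradicting transversality. So $D$ is not semialgebraic. The structure $(\OR,D)$ is o-minimal, and by Theorem \ref{thm:C} it is enough to check (C2).

Let $Y\subseteq\R^m$ be thin and $\emptyset$-definable, and take an existential definition of $Y$. Unnest its terms. Split into cases according to which arguments of the functions lie in $[0,1]$ and which of them coincide. Eliminate the remaining variables by the Tarski--Seidenberg theorem, and stratify. This writes $Y$ as a finite union of sets
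\[
\big\{\vec a:(\vec a,J_{k,r}f(\vec x))\in W\text{ for some }\vec x\in O_k\big\},
\]
where $W$ is a smooth $\Q$-semialgebraic manifold.

By Sard's theorem, the critical values of the projection $W\to\R^m$ lie in a hypersurface defined over $\Q$. Suppose that an algebraic point $\vec a$ of the displayed set is a regular value. Then $W_{\vec a}$ is a smooth $\Q$-semialgebraic manifold, which $J_{k,r}f$ meets transversally. By the implicit function theorem, $J_{k,r}f$ meets $W_{\vec a'}$ for all $\vec a'$ near $\vec a$. This contradicts the thinness of $Y$. So the algebraic points of $Y$ lie in finitely many hypersurfaces.
\end{proof}

\subsection{A structure that does not occur}
For $t\in[0,1]$ and $z\in\C$ with $|z|\leq\frac12$, let
\[
g(t,z):=\exp\big(t^{-1}\log(1+tz)\big),\qquad g(0,z):=e^z,
\]
using the principal logarithm. This function is analytic near its compact domain. Let $\alpha:=(3+\sqrt5)/2$, and identify $\C$ with $\R^2$. Then $\calS:=(\OR,\alpha,g)$ is a reduct of $\R_{\mathrm{an}}$, so it is o-minimal and polynomially bounded with field of exponents $\Q$ \cite{vdD86}. The structure $\calR:=(\calS,\alpha^{\Z})$ satisfies (C1) by Lemma \ref{lem:cyclic}. It is generated over $\OR$ by one closed set, namely the product of the graph of $g$ with $\alpha^{\Z}\cup\{0\}$.

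\begin{prop}\label{prop:D}
There is no subfield $E$ of $\R$ such that the open core of $(\OR,E)$ is interdefinable with $\calR$.
\end{prop}

\begin{proof}
Suppose that $E$ is such a field. It is not real closed, by Corollary \ref{cor:A}, so $E(\sqrt{-1})$ is not algebraically closed. Let $p$ be the least prime such that some finite extension $L\subseteq\C$ of $E(\sqrt{-1})$ has a cyclic extension of degree $p$. By minimality, $L$ contains the $p$-th roots of unity. By Kummer theory, some $y_0\in L$ is not a $p$-th power in $L$. The set $y_0\,\Q(\sqrt{-1})^{\times p}$ is dense in $\C$, so there are such elements arbitrarily close to $1$.

As a finite-dimensional $E$-subspace of $\C$, the field $L$ is definable in $(\OR,E)$. Since $(1+w)^b=g(1/b,bw)$, the set
\[
\Sigma:=\big\{b\geq1:(1+w)^b\in L\text{ for all }w\in L\text{ with }|w|\leq1/(2b)\big\}
\]
is definable there too. It contains the positive integers. It contains no reduced fraction $r/s$ with $p\mid s$. Indeed, if $y\in L$ is near $1$ and $y^{r/s}\in L$, then $y^r$ is a $p$-th power in $L$, and hence so is $y$.

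Let $f_k:=(\alpha^k-\alpha^{-k})/\sqrt5$, which is the Fibonacci number of index $2k$. Recall that $\gcd(f_k,f_l)=f_{\gcd(k,l)}$, and that every positive integer divides some $f_l$ with $l\geq1$. The set
\[
\Lambda:=\{(\alpha^l,\alpha^k):1\leq l\leq k,\ f_k/f_l\in\Sigma\}
\]
is closed and definable in $(\OR,E)$. So it is definable in $\calR$. Let $N$ be given by Lemma \ref{lem:cyclic}(2) for the family of its fibers.

Choose $j$ with $p^j>f_N$, and then $l\geq1$ with $p^j\mid f_l$. If $k$ is a large multiple of $l$, then $f_k/f_l$ is an integer, so $(\alpha^l,\alpha^k)\in\Lambda$. Hence $(\alpha^l,\alpha^{k+N})\in\Lambda$. The reduced denominator of $f_{k+N}/f_l$ is therefore prime to $p$, and so $p^j\mid f_{k+N}$. Thus $p^j$ divides $\gcd(f_k,f_{k+N})=f_{\gcd(k,N)}\leq f_N$, a contradiction.
\end{proof}

\end{document}
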